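\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Almost sure degree distribution of the partial duplication graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the almost sure asymptotics of the degree distribution of the partial duplication graph for every retention probability $p$. In the open range $1/e<p<0.567\dots$, the degree distribution of the connected component has a power tail but does not converge: it oscillates periodically in $\log n$. The proof compares the graph with a differential equation over short blocks of time.
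\end{abstract}

\section{Introduction}
\subsection{Model and motivations}
The \emph{partial duplication graph} is built as follows. Fix $p\in(0,1)$ and a simple graph $G_{n_0}$ with $n_0$ vertices and at least one edge. Given $G_n$, pick a uniform vertex $v$, add a new vertex, and join it to each neighbour of $v$ independently with probability $p$. This gives $G_{n+1}$. Writing $d(v)$ for the degree of $v$, we study the measure on $\N=\{1,2,\dots\}$
\[ \mu_n:=\sum_{v\in G_n,\ d(v)\geq 1}\delta_{d(v)}, \]
and its mass $N_n:=\mu_n(\N)$.

An isolated vertex stays isolated, and if $G_{n_0}$ is connected the other vertices form a single component. So the problem is: how large is this component, and does its degree distribution $\mu_n/N_n$ converge to a power law? We answer both questions, almost surely (a.s.), for every $p$.

The model was proposed by Bhan, Galas and Dewey \cite{BGD} and by Chung, Lu, Dewey and Galas \cite{CLDG} to explain the power laws seen in biological networks. Bebek et al.\ \cite{Bebek} pointed out the role of the isolated vertices. Ispolatov, Krapivsky and Yuryev \cite{IKY} discarded those vertices, and predicted a limiting power law for $p<1/2$, with exponent $2$ once $p\geq 1/e$. Hermann and Pfaffelhuber \cite{HP16} proved that $N_n/n\to0$ a.s.\ exactly when $p\leq p_*$, where $p_*=0.567\dots$ solves $p=\log(1/p)$. They later found the growth exponent of the expected number of non-isolated vertices \cite{HP21}. For $p<1/e$, Jordan \cite{Jordan} proved that the degree distribution of the component has a limit, and Jacquet, Turowski and Szpankowski \cite{JTS} obtained its exact power tail. For $p>p_*$, Barbour and Lo \cite{BL} proved a log-normal limit for the \emph{expected} degree distribution.

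To our knowledge, the behaviour of $\mu_n/N_n$ was open in the whole range $1/e\leq p\leq p_*$. This range contains the values $p\approx0.4$ fitted to protein networks in \cite{IKY}.

\subsection{Main results and differential equation}
Let $a:=\log(1/p)$, $\tau:=a/p$, and
\[ g(\lambda):=p\lambda+p^\lambda . \]
Let $\theta$ be the minimiser of $g$ on $[0,1]$ and let $\gamma:=g(\theta)$. The next table gives their values and defines $b$.
\[
\begin{array}{c|ccccc}
 & p<1/e & p=1/e & 1/e<p<p_* & p=p_* & p>p_*\\ \hline
\theta & 1&1&1+(\log a)/a&0&0\\
\gamma & 2p&2p&p\theta+p/a&1&1\\
b&0&1/2&3/2&1/2&0
\end{array}
\]
Our main result concerns the middle column.

\begin{theorem}\label{Thm1}
Let $1/e<p<p_*$. Almost surely there is a continuous $\tau$-periodic family $(\nu_s)_{s\in\R}$ of nonzero finite measures on $\N$ such that, in total variation, as $n\to\infty$,
\[ n^{-\gamma}(\log n)^{3/2}\mu_n-\nu_{\log n}\longrightarrow 0. \]
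Moreover, almost surely:
\begin{itemize}
\item[(a)] The map $s\mapsto\nu_s/\nu_s(\N)$ is not constant. So $(\mu_n/N_n)$ is tight but does not converge.
\item[(b)] We have $\frac1\tau\int_0^\tau\nu_s\,\dd s=W\rho$, where $W\in(0,\infty)$ and $\rho$ is a probability measure depending only on $p$. For some $c>0$,
\[ \rho(k)\sim c\,k^{-1-\theta}\log k \qquad\text{as }k\to\infty. \]
For all $s$ and $k$, the ratio $\nu_s([k,\infty))/(W\rho([k,\infty)))$ lies in $[e^{-\gamma\tau},e^{\gamma\tau}]$.
\end{itemize}
\end{theorem}

So the exponent $1+\theta$ does not stick at $2$. It decreases from $2$ to $1$, and there is no transition at $p=1/2$. For the other values of $p$, let $\mathcal N$ be a standard Gaussian variable and set
\[ Q(\alpha):=e^{-\alpha^2/2}\quad\text{if }p=p_*,\qquad Q(\alpha):=\proba(\mathcal N>\alpha)\quad\text{if }p>p_*. \]

\begin{theorem}\label{Thm2}
Let $p\notin(1/e,p_*)$. Almost surely $N_n\sim Wn^\gamma(\log n)^{-b}$ for some $W\in(0,\infty)$, and the following holds.
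\begin{itemize}
\item[(a)] If $p\leq1/e$, then $\mu_n/N_n$ converges in total variation to a probability measure $\rho$ depending only on $p$. If $p=1/e$, then $\rho(k)\sim c\,k^{-2}$ for some $c>0$.
\item[(b)] If $p\geq p_*$, then for every $\alpha\in\R$, with $\alpha>0$ when $p=p_*$,
\[ \frac1{N_n}\,\mu_n\Big(\Big\{k:\ \log k>(p-a)\log n+\alpha a\sqrt{\log n}\Big\}\Big)\longrightarrow Q(\alpha). \]
\end{itemize}
\end{theorem}

For $p<1/e$ the law $\rho$ is the one studied in \cite{Jordan,JTS}. We also obtain the density of the component.

\begin{corollary}\label{Cor}
For every $p$, almost surely, the number of edges of $G_n$ is within a bounded random factor of $(N_n(\log N_n)^b)^{2p/\gamma}$. So the mean of $\mu_n/N_n$ is bounded for $p<1/e$, has order $\sqrt{\log N_n}$ for $p=1/e$, and grows polynomially for every $p>1/e$.
\end{corollary}

As in \cite{Jordan,HP21}, we work in continuous time: each vertex is duplicated at rate $1$. The number of vertices $V_t$ is then a Yule process, and $(G_n)$ is the jump chain. Let $Z_t$ be the counting measure of the nonzero degrees at time $t$, and for $x\in[0,1]$ let
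\[ H_t(x):=\sum_{k\geq1}Z_t(k)\big(1-(1-x)^k\big). \]
This polynomial is concave and nondecreasing in $x$, vanishes at $0$, and is nondecreasing in $t$. When $v$ is duplicated and its copy receives the set of neighbours $U$, it increases by
\begin{equation}\label{jump}
J_{v,U}(x):=1-(1-x)^{|U|}+x\sum_{w\in U}(1-x)^{d(w)}.
\end{equation}
Averaging over $U$ and summing over $v$, we find that the drift of $H_t$ is exactly $\A H_t$, where
\[ \A h(x):=px(1-x)h'(x)+h(px). \]
This suggests the approximation
\begin{equation}\label{ode}
\frac{\dd}{\dd t}H_t\approx\A H_t .
\end{equation}

To justify it we use the method of Blanc-Renaudie \cite{BR} for P\'olya urns associated with random walks. One cuts time into short blocks, proves concentration within each block on a finite grid, and adds up the errors after transporting them by the equation. Our model resembles such an urn, the colour of a vertex being the logarithm of its degree. However, one duplication recolours many vertices at once, so the degrees do not form a branching process. The method of \cite{BR} is well suited to this, since it needs no independence between lines of descent. We have to change the way errors are measured, because $N_n$ may be much smaller than $n$.

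\subsection{Main ideas of the proof}
We solve \eqref{ode} with the dual process of Hermann and Pfaffelhuber \cite{HP16}. Let $(\Pi_t)$ be a Poisson process of rate $1$, and let
\[ S_t:=pt-a\Pi_t,\qquad I_t:=p\int_0^te^{S_r}\dd r,\qquad Y^x_t:=\frac{xe^{S_t}}{1+xI_t}. \]
The Markov process $Y^x$ on $[0,1]$ follows $y'=py(1-y)$, and jumps from $y$ to $py$ at rate $1$. So
\[ P_th(x):=e^t\,\E[h(Y_t^x)] \]
is a positive semigroup, and $\frac{\dd}{\dd t}P_th=P_t\A h$ for every polynomial $h$.

Let $u(t):=e^{\gamma t}(1+t)^{-b}$, and let $t_n:=\sqrt n$ for $n\geq0$. The first proposition says that after a large time the graph follows the equation forever.

\begin{proposition}\label{Main1}
The random variables
\[ R_m:=\sup_{n\geq m}\ \sup_{x\in[0,1]}\frac{|H_{t_n}(x)-P_{t_n-t_m}H_{t_m}(x)|}{u(t_n)},\qquad m\geq0, \]
are square integrable and tend to $0$ almost surely.
\end{proposition}

The second one describes the solutions. Write $e_m(x):=x^m$, $\omega:=2\pi/\tau$, and $\lambda_j:=\theta+2\pi\ii j/a$ for $j\in\Z$. Below, $h$ ranges over the polynomials vanishing at $0$.

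\begin{proposition}\label{Main2}
(i) If $p<p_*$, there are linear forms $\ell_j$ and functions $\chi_j$ such that for $x\in(0,1)$, as $t\to\infty$,
\[ \frac{P_th(x)}{u(t)}=\Theta_h(t,x)+o(1),\qquad \Theta_h(t,x):=\sum_{j\in\Z}\ell_j(h)\chi_j(x)e^{\ii j\omega t}. \]
The series converges absolutely, $\ell_0(e_1)>0$, $\chi_0>0$ near $0$, and $\chi_0(0+)=0$. If $p\leq 1/e$, then $\ell_j=0$ for $j\neq0$. If $p>1/e$, then $\ell_1(e_1)\neq0$ and $\ell_0(\A h)=\gamma\ell_0(h)$.

(ii) If $1/e\leq p<p_*$, then $\A\chi_0=\gamma\chi_0$, and
\begin{equation}\label{chi}
\chi_j(x)=x^{\lambda_j}\big(A_j(x)\log(1/x)+A_j^*(x)\big),
\end{equation}
where $A_j$ and $A_j^*$ are holomorphic in the unit disc and $A_j(0)\neq0$.

(iii) If $p\geq p_*$, there is a linear form $\ell$ with $\ell(e_1)>0$ such that $P_th(x)/u(t)\to\ell(h)Q(\alpha)$ whenever $t$ and $x\in(0,1/2]$ vary so that
\begin{equation}\label{window}
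t\to\infty\quad\text{and}\quad\frac{\log(1/x)-(p-a)t}{a\sqrt t}\to\alpha\in[-\infty,\infty).
\end{equation}
\end{proposition}

The five regimes and the values of $b$ are those of branching processes in random environment \cite{GKV,BPS}. The oscillations arise because $S_t$ lives on the moving lattice $pt+a\Z$. We need to know that they do not cancel, so we prove Proposition \ref{Main2} directly, from an exact integral formula. The two propositions together give a random periodic limit. We show that its first harmonic is a.s.\ nonzero by measuring the effect of adding one leaf to the graph (Section \ref{Sec:Osc}).

Throughout, $C$ denotes a finite deterministic constant which may change from line to line.

\section{Proof of Proposition \ref{Main1}}
Let $\kappa:=1$ if $p\leq p_*$ and $\kappa:=0$ otherwise. Let $\beta:=g(\kappa)$, which is $2p$ or $1$ respectively, and let
\[ \|h\|:=\sup_{0<x\leq1}x^{-\kappa}|h(x)|. \]
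We rely on two lemmas, proved in Sections \ref{Sec:Mom} and \ref{Sec:Block}. Let $D_t$ be the maximal degree and $L_t$ the number of edges at time $t$.

\begin{lemma}\label{mom}
For every $q>p$ we have $\E[D_t^2]\leq Ce^{2qt}$. Also $\E[\|H_t\|^2]\leq Ce^{2\beta t}$, and $e^{-2pt}L_t$ is a martingale bounded in $L^2$.
\end{lemma}

\begin{lemma}\label{block}
We have $\E[H_t]=P_tH_0$. There is $\delta>0$ such that for $0\leq t\leq t'\leq t+1$,
\[ \E\big[\|H_{t'}-P_{t'-t}H_t\|^2\big]^{1/2}\leq Ce^{(\gamma-\delta)t}. \]
\end{lemma}

Let us deduce the proposition. First, $\sup_xP_te_\kappa(x)\leq Cu(t)$. This is clear if $\kappa=0$. If $\kappa=1$, then $P_te_1$ is concave and nondecreasing, as $x\mapsto Y_t^x$ is. So it is at most $2P_te_1(1/2)$, and we apply Proposition \ref{Main2}, whose proof does not use this section.

Now let $\Delta_i:=H_{t_i}-P_{t_i-t_{i-1}}H_{t_{i-1}}$. By the semigroup property and positivity,
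\[ |H_{t_n}-P_{t_n-t_m}H_{t_m}|=\Big|\sum_{i=m+1}^nP_{t_n-t_i}\Delta_i\Big|\leq C\sum_{i=m+1}^n u(t_n-t_i)\|\Delta_i\|. \]
Since $u(t-s)\leq e^{-\gamma s}(1+s)^bu(t)$ for $0\leq s\leq t$, we get
\[ R_m\leq C\sum_{i>m}e^{-\gamma t_i}(1+t_i)^b\|\Delta_i\|. \]
By Lemma \ref{block} this series of nonnegative terms converges in $L^2$, hence almost surely. Proposition \ref{Main1} follows.

\subsection{The moments: Proof of Lemma \ref{mom}}\label{Sec:Mom}
Recall that $\E[V_t^m]\leq C_me^{mt}$ for every $m$. All the functionals below are bounded by polynomials in $V_t$, so Dynkin's formula applies to them.

For $m\geq1$ let $F_m:=\sum_vd(v)(d(v)-1)\cdots(d(v)-m+1)$. A vertex of degree $k$ gains a neighbour at rate $pk$, and creates a vertex of degree $\Bin(k,p)$ at rate $1$. So the drift of $F_m$ is
\[ g(m)F_m+pm(m-1)F_{m-1}, \]
the last term being absent for $m=1$. As $g(m)<pm+1$, induction gives $\E[F_m(t)]\leq C_me^{(pm+1)t}$. Since $D_t^m\leq C_m(1+F_m(t))$, the bound on $D_t$ follows by taking $m$ large.

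Next, $F_1=2L$ has drift $2pF_1$, which gives the martingale. As $g(2)>g(1)$, we have $\E[F_1(t)+F_2(t)]\leq Ce^{(2p+p^2)t}$. Duplicating $v$ increases $F_1$ by at most $2d(v)$, so
\[ \frac{\dd}{\dd t}\E[F_1^2]\leq4p\,\E[F_1^2]+4\,\E[F_1+F_2]. \]
Since $2p+p^2<4p$, we obtain $\E[F_1(t)^2]\leq Ce^{4pt}$. Finally $\|H_t\|=F_1(t)$ if $\kappa=1$, and $\|H_t\|\leq V_t$ if $\kappa=0$. \qed

\subsection{One block: Proof of Lemma \ref{block}}\label{Sec:Block}
For fixed $x$ and any $t'$, the process $M_r:=P_{t'-r}H_r(x)$, $r\leq t'$, has zero drift and is bounded by $e^{t'}V_{t'}$. So it is a square integrable martingale. In particular $P_{t'-t}H_t$ is the conditional expectation of $H_{t'}$ at time $t$, which proves the first claim.

We have $P_re_\kappa\leq e^{\beta r}e_\kappa$, using $Y_r^x\leq xe^{S_r}$ when $\kappa=1$. By \eqref{jump}, $0\leq J_{v,U}\leq2D_re_\kappa$ at time $r$. By concavity, $\A H_r\leq2H_r\leq2\|H_r\|e_\kappa$. So for $r\in[t,t']$, writing $\E_U$ for the average over $U$, the predictable quadratic variation of $M$ grows at rate
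\[ \sum_v\E_U\big[(P_{t'-r}J_{v,U}(x))^2\big]\leq CD_rx^\kappa\, P_{t'-r}\A H_r(x)\leq CD_r\|H_r\|x^{2\kappa}. \]
Let $\Delta:=H_{t'}-P_{t'-t}H_t$ and fix $q\in(p,\beta)$. By Lemma \ref{mom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
\E\big[(x^{-\kappa}\Delta(x))^2\big]\leq Ce^{(\beta+q)t}\qquad\text{for all }x\in(0,1].
\end{equation}

We now introduce the grid. Let $\varepsilon:=e^{-(\beta-q)t/3}$, and let $x_i:=(1+\varepsilon)^{-i}$ for $0\leq i\leq K$, where $K$ is the first index with $x_K\leq e^{-3t}$. Then $K+1\leq C(1+t)/\varepsilon$.

If $h$ is concave, nondecreasing and vanishes at $0$, then $x^{-\kappa}h(x)$ varies by at most $\varepsilon\|h\|$ on each $[x_{i+1},x_i]$. This applies to $H_{t'}$ and to its conditional expectation. For the last interval $(0,x_K]$, note that $x^{-\kappa}H_{t'}(x)$ is $V_{t'}^3$-Lipschitz, and that this bound also passes to conditional expectations. Summing \eqref{var} over the grid, we get
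\[ \E[\|\Delta\|^2]^{1/2}\leq C\Big(\sqrt{K+1}\,e^{(\beta+q)t/2}+\varepsilon e^{\beta t}+e^{-3t}\,\E[V_{t'}^6]^{1/2}\Big)\leq C\sqrt{1+t}\;e^{(2\beta+q)t/3}. \]

Since $q$ may be taken close to $p$, it remains to check that $(2\beta+p)/3<\gamma$. For $p>p_*$ this reads $(2+p)/3<1$. For $p\leq p_*$ it reads $\gamma/p>5/3$, which is clear if $p\leq1/e$. If $1/e\leq p\leq p_*$, then $\gamma/p=1+(1+\log a)/a$ is increasing in $a\in[p_*,1]$, so $\gamma/p\geq1/p_*>5/3$. \qed

\section{Proof of Proposition \ref{Main2}}
\subsection{The outer regimes}
Let $p>p_*$, so that $S$ has mean slope $p-a>0$. By time reversal, $1/Y_t^x$ has the law of
\[ e^{-S_t}/x+p\int_0^te^{-S_r}\dd r. \]
The last term converges a.s.\ to some $I'\in[1,\infty)$. Jointly with it, $(S_t-(p-a)t)/(a\sqrt t)$ converges in law to a standard Gaussian $\mathcal N$ independent of $I'$. Indeed the path on $[0,t^{1/4}]$ asymptotically determines the former variable and does not affect the latter. Under \eqref{window}, $Y_t^x$ thus converges in law to $\mathbf 1_{\mathcal N>\alpha}/I'$. This proves (iii), with $\ell(h):=\E[h(1/I')]$.

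Next, let $\tilde\proba$ be the law under which $\Pi$ has rate $p$. Its density up to time $t$ is $e^{S_t+(1-2p)t}$, so for every $p$,
\begin{equation}\label{tilt}
e^{-2pt}P_th(x)=\tilde\E\Big[\frac{h(Y_t^x)}{Y_t^x}\cdot\frac{x}{1+xI_t}\Big].
\end{equation}
Under $\tilde\proba$, $S$ has mean slope $p(1-a)$. If $p<1/e$ this is negative, so $I_\infty<\infty$ and $Y_t^x\to0$. Dominated convergence then proves (i), with $\ell_0(h):=h'(0)$ and $\chi_0(x):=\tilde\E[x/(1+xI_\infty)]$.

\subsection{An integral formula}
In the rest of this section $1/e\leq p\leq p_*$, so that $p^\theta=p/a$. On the half-plane $\mathbb H:=\{\re\lambda\geq\theta\}$ we have $\re g'(\lambda)=p-a\re p^\lambda\geq0$. Equality holds only at the points $\lambda_j$, and there $g'$ vanishes. Integrating along segments, we see that $g$ is injective on $\mathbb H$. Set
\[ z=z(\lambda):=p^{\lambda-1},\qquad\zeta(\lambda):=g(\lambda)/p=\lambda+z. \]
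On $\mathbb H$ we have $|z|\leq1/a<2$. Note also that $\zeta(\lambda+i)-\zeta(\lambda)=i-z+zp^i$ for integers $i\geq1$.

We use two variants of Gauss's product for the Gamma function. Products of this kind are a standard tool for exponential functionals of L\'evy processes (see \cite{PS}). For $n\geq0$ and $m\geq1$, let
\begin{align}
E_n(z)&:=\lim_{N\to\infty}\frac{N^z}{N!}\prod_{i=n+1}^N(i-z+zp^i),\notag\\
B_m(s)&:=\lim_{N\to\infty}N^{-s}\prod_{i=m}^N\frac{i}{\zeta(i)-s}=\frac{\Gamma(m-s)}{(m-1)!}\prod_{i\geq m}\Big(1+\frac{p^{i-1}}{i-s}\Big)^{-1}.\label{B}
\end{align}
The functions $E_n$ and $1/B_m$ are entire, and vanish only where one of their factors does. So $B_m$ has no zeros. By injectivity, the poles of $B_m\circ\zeta$ in $\mathbb H$ are the integers $j\geq m$. For $x\in(0,1)$ let
\[ \Phi_\lambda(x):=\sum_{n\geq0}\Gamma(\lambda+n)E_n(z(\lambda))\,x^{\lambda+n}. \]

We will use three bounds:
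\begin{equation}\label{bounds}
|E_n(z)|\leq C\frac{(n+1)^2}{n!},\qquad|\Gamma(\lambda+n)|\leq\Gamma(\re\lambda+n),\qquad|B_m(\zeta(\lambda))|\leq Ce^{-\frac32|\im\lambda|}.
\end{equation}
The first holds for $|z|\leq2$, by the inequality $|1-w|\leq e^{-\re w+|w|^2/2}$. The second holds when $\re\lambda+n>0$. The third holds for bounded $\re\lambda$ and large $|\im\lambda|$, by \eqref{B} and Stirling's formula.

In particular the series $\Phi_\lambda$ converges for $\lambda\in\mathbb H\setminus\{0\}$. When $\theta=0$ its first term has a simple pole at $\lambda=0$, which disappears in the product $\zeta'(\lambda)\Phi_\lambda(x)$. From $\A x^\lambda=g(\lambda)x^\lambda-p\lambda x^{\lambda+1}$ and $E_{n-1}=(\zeta(\lambda+n)-\zeta(\lambda))E_n$, we get
\begin{equation}\label{eigen}
\A\Phi_\lambda=g(\lambda)\Phi_\lambda.
\end{equation}

\begin{lemma}\label{formula}
For every integer $m>\theta$, $x\in(0,1)$ and $t\geq0$,
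\[ P_te_m(x)=\frac1{2\pi\ii}\int_{\theta-\ii\infty}^{\theta+\ii\infty}e^{tg(\lambda)}\zeta'(\lambda)B_m(\zeta(\lambda))\Phi_\lambda(x)\,\dd\lambda. \]
\end{lemma}

\begin{proof}
First let $t=0$. By \eqref{bounds}, the integral is holomorphic in $x$ on $\{0<|x|<1,\ |\arg x|<1\}$. So we may assume $0<x<p/2$, and in particular $x<1/3$. We move the line of integration to $\re\lambda=\sigma:=J+1/2$, with $J$ a large integer, as \eqref{bounds} allows.

On the new line $|z|\leq1/8$. With $s=\zeta(\lambda)$, the sum $\sum_ip^{i-1}/|i-s|$ tends to $0$ uniformly as $J\to\infty$. So by \eqref{B},
\[ |B_m(s)|\leq C|\Gamma(m-s)|=C\frac{|\Gamma(J+1-s)|}{\prod_{i=m}^J|i-s|}\leq\frac{Ce^{-|\im\lambda|}}{(J-m)!}. \]
On the same line,
\[ |\Phi_\lambda(x)|\leq C\sum_{n\geq0}\frac{\Gamma(\sigma+n)}{n!}2^nx^{\sigma+n}=C\,\Gamma(\sigma)\Big(\frac x{1-2x}\Big)^\sigma. \]
The new integral is therefore $O(J^m(x/(1-2x))^J)$, which tends to $0$. So the right-hand side of the lemma is minus the sum of the residues at the integers $j\geq m$.

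At such an integer, $\zeta'(\lambda)/(\zeta(j)-\zeta(\lambda))$ has residue $-1$. Moreover for $k\geq j$,
\[ E_{k-j}(z(j))=\lim_{N\to\infty}\frac{N^{\zeta(j)}}{N!}\prod_{i=k+1}^N(\zeta(i)-\zeta(j)). \]
Combining this with the limit in \eqref{B}, minus the sum of the residues is
\[ \sum_{j\geq m}\ \sum_{k\geq j}\frac{(k-1)!}{(m-1)!}\,x^k\prod_{m\leq i\leq k,\ i\neq j}\frac1{\zeta(i)-\zeta(j)}. \]
We have $\zeta(i+1)-\zeta(i)\geq p$ for $i\geq1$. So the absolute values of the terms with a given $k$ add up to at most $\binom{k-1}{m-1}x^k(2/p)^{k-m}$, and we may sum over $j$ first. By Lagrange interpolation of the constant $1$ at $\zeta(m),\dots,\zeta(k)$, the sum over $j$ vanishes for $k>m$. Only $x^m$ remains, which proves the case $t=0$.

Now fix $t>0$ and $x<1$. Up to time $t$, $Y^x$ stays in $(0,x']$ for some deterministic $x'<1$. On this interval $\Phi_\lambda$ is bounded, so by \eqref{eigen} the process $e^{(1-g(\lambda))r}\Phi_\lambda(Y_r^x)$, $r\leq t$, is a martingale. Hence $P_t\Phi_\lambda(x)=e^{tg(\lambda)}\Phi_\lambda(x)$. We conclude by applying $P_t$ to the formula for $t=0$, using \eqref{bounds} and Fubini's theorem.
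\end{proof}

\subsection{The saddle points}
The line of integration carries infinitely many saddle points, all of the same height:
\begin{equation}\label{saddle}
g(\lambda_j+\ii y)=\gamma+\ii j\omega+\frac pa\big(e^{-\ii ay}-1+\ii ay\big).
\end{equation}
The last term is $-pay^2/2+O(y^3)$, and its real part is at most $-cy^2$ for $|y|\leq\pi/a$, with $c>0$. Let $F$ be continuous on the line, with $|F(\lambda)|\leq Ce^{-|\im\lambda|}$. We cut the line into intervals centred at the $\lambda_j$, and rescale $y$ by $\sqrt t$ in each. By dominated convergence,
\begin{equation}\label{laplace}
\frac1{2\pi\ii}\int_{\theta-\ii\infty}^{\theta+\ii\infty}e^{tg(\lambda)}F(\lambda)\,\dd\lambda=\frac{e^{\gamma t}}{\sqrt{2\pi pat}}\Big(\sum_{j\in\Z}F(\lambda_j)e^{\ii j\omega t}+o(1)\Big).
\end{equation}

Assume first $1/e\leq p<p_*$, so that $\theta>0$, and let $m>\theta$. Since $e^{tg}\zeta'$ is the derivative of $e^{tg}/(pt)$, we may integrate by parts in Lemma \ref{formula}. We then apply \eqref{laplace} to the derivative of $B_m(\zeta(\lambda))\Phi_\lambda(x)$, which decays fast enough by \eqref{bounds} and Cauchy's estimate. As $\zeta'(\lambda_j)=0$, we obtain
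\begin{equation}\label{mono}
P_te_m(x)=\frac{e^{\gamma t}}{t^{3/2}}\Big(\sum_{j\in\Z}B_m(\zeta(\lambda_j))\chi_j(x)e^{\ii j\omega t}+o(1)\Big),\qquad\chi_j:=-\frac{\partial_\lambda\Phi_\lambda|_{\lambda=\lambda_j}}{p\sqrt{2\pi pa}},
\end{equation}
and the series converges absolutely.

Differentiating the series $\Phi_\lambda$ gives \eqref{chi}, where $A_j(0)$ is a positive multiple of $\Gamma(\lambda_j)E_0(1/a)$. We have $E_0(1/a)>0$, because its factors $\zeta(\theta+i)-\zeta(\theta)$ are positive. So $A_j(0)\neq0$, $\chi_0>0$ near $0$, and $\chi_0(0+)=0$. Differentiating \eqref{eigen} at $\theta$ gives $\A\chi_0=\gamma\chi_0$. This proves (ii).

\paragraph{The case $1/e<p<p_*$.} Here \eqref{mono} holds for all $m\geq1$, and we set $\ell_j(e_m):=B_m(\zeta(\lambda_j))$. These numbers are nonzero, and positive for $j=0$. The identity $(\zeta(m)-s)B_m(s)=mB_{m+1}(s)$ gives $\ell_0(\A e_m)=\gamma\ell_0(e_m)$. This proves (i).

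\paragraph{The case $p=1/e$.} Now \eqref{mono} holds for $m\geq2$, and shows that $P_te_m(x)=o(u(t))$. Let $f(t):=e^{-2pt}P_te_1(x)$. Under $\tilde\proba$ the process $S$ is centred, so $I_\infty=\infty$, and $f(t)\to0$ by \eqref{tilt}. Since $\A e_1=2pe_1-pe_2$, it follows from \eqref{mono} that
\[ f(t)=p\int_t^\infty e^{-2pr}P_re_2(x)\,\dd r=\big(2pB_2(\zeta(1))\chi_0(x)+o(1)\big)t^{-1/2}, \]
because the nonzero harmonics contribute $O(t^{-3/2})$. This proves (i), with $\ell_0(h):=2pB_2(\zeta(1))h'(0)$.

\paragraph{The case $p=p_*$.} Here $\theta=0$ and $a=p$. The function
\[ F(\lambda,x):=\zeta'(\lambda)B_m(\zeta(\lambda))\,x^{-\lambda}\Phi_\lambda(x) \]
extends continuously to $\ii\R\times[0,1/2]$, where $|F|\leq Ce^{-|\im\lambda|}$. For every $x$ it vanishes at $\lambda_j$ if $j\neq0$, and at $\lambda=0$ it equals $c_m:=\zeta''(0)B_m(1/p)E_0(1/p)>0$. We repeat the proof of \eqref{laplace} with the extra factor $x^\lambda$, which has modulus $1$. Under \eqref{window}, Lemma \ref{formula} gives
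\[ \sqrt t\,e^{-t}P_te_m(x)\longrightarrow\frac{c_m}{2\pi}\int_\R e^{-a^2y^2/2-\ii a\alpha y}\,\dd y=\frac{c_m}{a\sqrt{2\pi}}\,e^{-\alpha^2/2}. \]
This proves (iii), and ends the proof of Proposition \ref{Main2}.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}
Since $e^{-t}V_t$ converges a.s.\ to some $\xi\in(0,\infty)$, the graph $G_n$ appears at time $\log n-\log\xi+o(1)$. It is thus enough to prove the statements for $Z_t/u(t)$, with $t$ in place of $\log n$. The return to discrete time multiplies the limits by $\xi^{-\gamma}$ and shifts the phase.

We start with two simple facts. First, let $\mathcal E$ be an event invariant under time shifts, and let $\varphi(G)$ be its probability when we start from the graph $G$. By the Markov property and L\'evy's zero-one law,
\begin{equation}\label{levy}
\varphi(G_n)\longrightarrow\mathbf 1_{\mathcal E}\qquad\text{a.s.}
\end{equation}
Second, each vertex descends from one initial vertex, and each edge from one initial edge. The descendants of the vertices and edges of an initial subgraph form a partial duplication graph started from that subgraph. We call this the \emph{subgraph coupling}.

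\subsection{The limit}
\paragraph{Convergence of $H_t$.} Let $p<p_*$, and set $\Theta^m(t,x):=e^{-\gamma t_m}\Theta_{H_{t_m}}(t-t_m,x)$. By Propositions \ref{Main1} and \ref{Main2}, for every $x\in(0,1)$,
\[ \limsup_{n\to\infty}\big|H_{t_n}(x)/u(t_n)-\Theta^m(t_n,x)\big|\leq R_m. \]
Each $\Theta^m$ is continuous and $\tau$-periodic in $t$, and every tail of $(t_n)$ is dense modulo $\tau$. So $|\Theta^m-\Theta^{m'}|\leq R_m+R_{m'}$ everywhere, and a.s.\ $\Theta^m$ converges uniformly to some $\Theta$. Since $H_t$ is nondecreasing in $t$ and $t_{n+1}-t_n\to0$, a.s.\ for all $x\in(0,1)$, as $t\to\infty$,
\begin{equation}\label{cvH}
H_t(x)/u(t)-\Theta(t,x)\longrightarrow0.
\end{equation}

The $j$th Fourier coefficient of $\Theta^m(\cdot,x)$ is a multiple of $\chi_j(x)$, with a factor independent of $x$. So that of $\Theta(\cdot,x)$ is $W_j\chi_j(x)$ for some random variable $W_j$. The variables $H_{t_n}(x)/u(t_n)$ are dominated by $C+R_0\in L^2$, and $\E[H_t]=P_tH_0$. Hence $\E[\Theta]=\Theta_{H_0}$, and
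\begin{equation}\label{mean}
W_j\in L^2,\qquad\E[W_j]=\ell_j(H_0).
\end{equation}
If $p\leq1/e$, we take $W_j=0$ for $j\neq0$, and $\Theta$ does not depend on $t$.

For $p\geq p_*$ the same argument applies to the numbers $e^{-t_m}\ell(H_{t_m})$. Indeed \eqref{window} is not affected by bounded shifts of $t$, and it holds with $Q(\alpha)=1$ when $x$ is fixed. We get a variable $W_0$ of mean $\ell(H_0)$ such that a.s., whenever \eqref{window} holds,
\begin{equation}\label{cvH2}
H_t(x)/u(t)\longrightarrow W_0\,Q(\alpha).
\end{equation}

\paragraph{Positivity.} Let $\mathcal E:=\{\limsup_t H_t(1)/u(t)>0\}$. As $xH_t(1)\leq H_t(x)\leq H_t(1)$, this event a.s.\ coincides with $\{W_0>0\}$. From a single edge we have $H_0=2e_1$, so $\E[W_0]>0$ and $\mathcal E$ has some probability $c>0$. By the subgraph coupling, $\varphi(G)\geq c$ for every graph $G$ with an edge. So \eqref{levy} shows that $W_0>0$ a.s.

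The same reasoning, with Lemma \ref{mom}, shows that the limit of $e^{-2pt}L_t$ is a.s.\ positive. Corollary \ref{Cor} will therefore follow from the two theorems.

\paragraph{Convergence of $Z_t$ for $p\geq p_*$.} By concavity,
\[ 0\leq H_t(1)-H_t(1/2)\leq2\big(H_t(1/2)-H_t(1/4)\big), \]
so \eqref{cvH2} gives $Z_t(\N)=H_t(1)\sim W_0u(t)$. Let $\log k=(p-a)t+(\alpha+o(1))a\sqrt t$, with $\alpha$ as in Theorem \ref{Thm2}. For large $t$,
\[ H_t\Big(\frac1{tk}\Big)-\frac{Z_t(\N)}t\leq Z_t((k,\infty))\leq\frac{H_t(t/k)}{1-e^{-t}}. \]
Both $1/(tk)$ and $t/k$ satisfy \eqref{window}. This proves Theorem \ref{Thm2} for $p\geq p_*$.

\paragraph{Convergence of $Z_t$ for $p<p_*$.} For a finite measure $\nu$ on the compact space $\N\cup\{\infty\}$ and $x\in(0,1)$, let
\begin{equation}\label{hat}
\hat\nu(x):=\int\big(1-(1-x)^k\big)\,\nu(\dd k)=x\sum_{k\geq0}\nu((k,\infty])(1-x)^k.
\end{equation}
This function determines $\nu$, and $\hat\nu(0+)=\nu(\{\infty\})$.

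The measures $Z_t/u(t)$ have bounded mass. So by \eqref{cvH} and compactness, whenever $t\to\infty$ with $t\to s$ modulo $\tau$, they converge weakly to the measure $\nu_s$ with $\hat\nu_s=\Theta(s,\cdot)$. Since $Z_t([k,\infty))$ is nondecreasing in $t$, the function $s\mapsto e^{\gamma s}\nu_s([k,\infty])$ is nondecreasing. With $\bar\nu:=\frac1\tau\int_0^\tau\nu_s\dd s$, periodicity then yields
\begin{equation}\label{compare}
e^{-\gamma\tau}\bar\nu([k,\infty])\leq\nu_s([k,\infty])\leq e^{\gamma\tau}\bar\nu([k,\infty]).
\end{equation}

The transform of $\bar\nu$ is $W_0\chi_0$, and $\chi_0(0+)=0$. Thus $\bar\nu=W\rho$, where $W\in(0,\infty)$ and $\rho$ is a probability measure on $\N$ depending only on $p$. By \eqref{compare}, every $\nu_s$ is nonzero and has no mass at infinity. By Scheff\'e's lemma, the convergence holds in total variation. As it holds along every sequence $t\to s$ modulo $\tau$, the map $s\mapsto\nu_s$ is continuous and $Z_t/u(t)-\nu_t\to0$. For $p\leq1/e$ we simply have $\nu_s=W\rho$.

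It remains to find the tail of $\rho$ and to prove Theorem \ref{Thm1}(a).

\subsection{The tail}
Let $1/e\leq p<p_*$, let $X$ have law $\rho$, and let $r_k:=\proba(X>k)$. By \eqref{hat}, $\sum_kr_k(1-x)^k$ is a positive multiple of $\chi_0(x)/x$. We use \eqref{chi} and Karamata's Tauberian theorem for power series \cite[XIII.5]{Feller}. Below, $c$ stands for various positive constants.

If $\theta<1$, the series is equivalent to $c\,x^{\theta-1}\log(1/x)$ as $x\to0$. Since $(r_k)$ is monotone, $r_k\sim c\,k^{-\theta}\log k$. If $\theta=1$, differentiating gives $\sum_kkr_k(1-x)^{k-1}\sim c/x$. So $\sum_{k\leq n}kr_k\sim cn$, and $r_k\sim c/k$ by monotonicity.

Next we divide the identity $\A\hat\rho=\gamma\hat\rho$ by $x$, and compare the coefficients of $(1-x)^k$. This gives
\[ pk\rho(k)+\proba(\Bin(X,p)>k)=\gamma r_k. \]
By Chernoff's bound and regular variation, $\proba(\Bin(X,p)>k)\sim p^\theta r_k$. As $\gamma-p^\theta=p\theta$, we get $\rho(k)\sim\theta r_k/k$. This completes the proofs of Theorem \ref{Thm1}(b) and Theorem \ref{Thm2}.

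\subsection{The oscillations}\label{Sec:Osc}
Let $1/e<p<p_*$. If $\nu_s/\nu_s(\N)$ is constant, then it equals $\rho$, and so $W_1\chi_1$ is a multiple of $\chi_0$. But by \eqref{chi}, as $x\to0$, the ratio $\chi_1(x)/\chi_0(x)$ is equivalent to a nonzero multiple of $x^{2\pi\ii/a}$, so it is not constant. Theorem \ref{Thm1}(a) therefore follows from our last lemma.

\begin{lemma}
Almost surely $W_1\neq0$.
\end{lemma}

\begin{proof}
Fix $x_0$ with $\chi_0(x_0)>0$ and $\chi_1(x_0)\neq0$, and let $K:=\chi_0(x_0)/|\chi_1(x_0)|$. The Fourier coefficients of a nonnegative function are bounded by its mean. So $|\ell_1(h)|\leq K\ell_0(h)$ whenever $h\geq0$ on $[0,1]$.

\emph{Step 1: the mean effect of a leaf.} Let $h_d(x):=x(1-x)^d$ and $f_d:=h_0+\dots+h_{d-1}=1-(1-x)^d$. Since $0\leq h_{d+1}\leq h_d$, the sequence $\ell_0(h_d)$ decreases to some $\eta\geq0$, and $\ell_0(f_d)/d\to\eta$. We apply $\ell_0$ to
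\[ \A f_d=pd\,h_d+\E[f_{\Bin(d,p)}], \]
divide by $d$, and let $d\to\infty$. This gives $\gamma\eta=2p\eta$. As $\gamma<g(1)=2p$, we have $\eta=0$, and so $\ell_1(h_d)\to0$. Hence there is $d_0\geq1$ such that
\begin{equation}\label{leaf}
|\ell_1(e_1+h_d)|\geq|\ell_1(e_1)|/2>0\qquad\text{for all }d\geq d_0.
\end{equation}

\emph{Step 2: coupling.} The event $\{W_1\neq0\}$ is invariant under time shifts, by \eqref{cvH}. Let $\varphi(G)$ be its probability. Call $G\to G'$ a \emph{good step} if $G'$ is obtained from $G$ by attaching a new leaf to a vertex of degree $d\geq d_0$. Such a step adds $e_1+h_d$ to the polynomial $H$.

Given a good step, the subgraph coupling provides processes $H'$, $H$ and $H''$, started respectively from $G'$, from $G$, and from the new edge alone. Each degree in the first graph is the sum of the degrees in the other two. The map $k\mapsto1-(1-x)^k$ is nondecreasing and subadditive, so $0\leq H'_t-H_t\leq H''_t$. In the limit $0\leq\Theta'-\Theta\leq\Theta''$, and therefore
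\[ |W_1'-W_1|\leq KW_0''. \]
By \eqref{mean}, $\E[W_1'-W_1]=\ell_1(e_1+h_d)$. So by \eqref{leaf} and the Cauchy--Schwarz inequality,
\begin{equation}\label{good}
\varphi(G)+\varphi(G')\geq\proba(W_1'\neq W_1)\geq\frac{|\ell_1(e_1)|^2}{4K^2\,\E[(W_0'')^2]}>0.
\end{equation}
This lower bound depends only on $p$.

\emph{Step 3: there are infinitely many good steps.} Fix $k$. Suppose that at an integer time some vertex $w$ has degree in $[1,k]$, and let $v$ be one of its neighbours. Consider the event that, during the next unit of time, no neighbour of $w$ is duplicated, $w$ is duplicated exactly $d_0$ times, and each of those copies is joined to $v$ only. Its conditional probability is at least
\[ e^{-k-1}\big(p(1-p)^{k-1}\big)^{d_0}/d_0!, \]
and on this event the last of those duplications is a good step.

Since $Z_t/u(t)-\nu_t\to0$, and the $\nu_s$ form a compact family of nonzero measures on $\N$, there is a.s.\ some $k$ for which such a vertex $w$ exists at all large times. By the conditional Borel--Cantelli lemma, applied for each $k$, a.s.\ infinitely many steps $G_n\to G_{n+1}$ are good.

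By \eqref{good}, a.s.\ $\varphi(G_n)$ does not tend to $0$. By \eqref{levy}, $W_1\neq0$ almost surely.
\end{proof}

\end{document}
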